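\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\bk}{{\bf k}}
\newcommand{\dk}{\widetilde{dk}}
\title{Universal Scaling Violations in Heavy to Light Transitions
at Finite Recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The non-analytic dependence of heavy to light form-factors on the pion
mass and the hyperfine splitting is derived at fixed pion energy, to
all loop orders and all orders in $1/m_Q$. For decays to one or two
pions, the leading term is shown to be that of the heavy meson decay
constant. The next term is not universal, and is reduced to two explicit
functions. The hard pion conjecture for these decays follows as a
special case. The three-loop term reported as a counterexample to hard
pion factorization is shown to vanish.
\end{abstract}

\section{Introduction}

Heavy quark symmetry relates the $D\to\pi$ and $B\to\pi$ form-factors
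at equal pion energy \cite{IW}. Any use of this relation for $|V_{ub}|$
depends on how it is broken. Burdman \cite{B} examined the breaking at
order $1/m_Q$. He concluded that, for a pion of vanishing mass and
energy, it is the breaking present in the decay constant $f_P$ of the
heavy meson. The complete analysis at this order \cite{BLNN} involves
eight further functions of the pion energy. It ties the form-factors to
$f_P$, $f_{P^*}$ and the $P^*P\pi$ coupling at the soft point only.
Heavy meson chiral perturbation theory \cite{HM} supplies the one-loop
corrections \cite{FG,BG}, but it also requires a soft pion. This leaves
open what survives at finite recoil, at higher orders in $1/m_Q$, and
for final states such as the $\rho$, for which Ref.~\cite{B} found no
relation to $f_P$.

The closest earlier statement concerns the dependence on the pion mass
$M$. Extending an argument made for kaons \cite{FS}, Bijnens and Jemos
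\cite{BJ} proposed that for an energetic pion the term $M^2\ln M^2$ in
the form-factors is the one in $f_P$. They neglected the hyperfine
splitting $\Delta$ and checked the proposal at one loop, and at two
loops for the pion form-factors. They also anticipated a proof by
soft-collinear methods. Their hard pion formula has been used in lattice
determinations of $|V_{ub}|$ \cite{lat}, but it has been challenged
twice. Colangelo {\it et al.} \cite{Col} reported that factorization of
the logarithm fails at three loops for the scalar form-factor of the
pion. Feldmann, Jenkins and del Palacio Lirola \cite{FJP}, starting from
the large energy limit of QCD, find two different logarithms in
$B\to\pi$, neither of which is that of $f_P$.

In this letter we determine the non-analytic terms through third order
in $M$ and $\Delta$, at any fixed recoil. At second order, every
form-factor for a decay to one or two pions carries the same factor as
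$f_P$, eq.~(\ref{main}). It follows that, at each order in $1/m_Q$, the
leading non-analytic scaling violation is that of the decay constant. At
third order the ratio to $f_P$ involves two explicit functions,
eq.~(\ref{third}), and universality fails. We then show by a direct
estimate that the term reported in \cite{Col} is zero, and we identify
the difference from \cite{FJP}.

The derivation holds to all orders in the loop expansion of a general
hadronic Lagrangian. Like other all-order factorization proofs, it
relies on the classification of pinch surfaces \cite{CN} and on the
expansion by regions \cite{BS}. Its application to QCD rests on the
usual premise of chiral perturbation theory, that such a Lagrangian
reproduces the long distance singularities.

\section{Semileptonic form-factors at Fixed Recoil}

Let $P$ be the $B$ or $D$ meson, with velocity $v$, and let $P^*$ be its
vector partner. We consider
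\begin{equation}
A_X=m_P^{-1/2}\,\langle X|\bar q\,\Gamma\,Q|P(v)\rangle , \label{def}
\end{equation}
where $q=u,d$, $\Gamma$ is any Dirac matrix, and $X$ is the vacuum, one
pion or two pions. For the vacuum and the axial current, $A_X$ is
$\Phi v^\mu$ up to a phase, with $\Phi=f_P\sqrt{m_P}$. For one pion and
the vector current,
\begin{equation}
A_\pi=m_P^{1/2}(f_++f_-)\,v^\mu+m_P^{-1/2}(f_+-f_-)\,p^\mu .
\end{equation}
We work in the rest frame of $P$ and hold fixed the pion energies
$E_i>0$ and directions ${\bf n}_i$, writing $n_i=(1,{\bf n}_i)$. For two
pions the directions must differ, and the invariant mass must not lie on
a real pole or threshold of massive states.

We take the most general local Lagrangian with
$SU(2)_L\times SU(2)_R$ symmetry, broken by $m_u=m_d$. It contains
$U=u^2=\exp(i\tau\cdot\pi/F)$, the doublets $P$ and $P^*$, and any other
hadrons whose mass gap stays finite in the chiral limit. Vertices may
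have any number of derivatives. The couplings are arbitrary functions of
$m_Q$, so all $1/m_Q$ and short distance corrections are included. The
current is the most general local operator that transforms as a
left-handed plus a right-handed doublet.

The denominators of the $\pi$, $P$ and $P^*$ propagators are $k^2-M^2$,
$v\cdot k$ and $v\cdot k-\Delta$. We treat the Lagrangian parameters $M$
and $\Delta\ge0$ as independent, and count
\begin{equation}
M\sim\Delta\sim\lambda\to0 ,
\end{equation}
with every other scale of order one. Estimates $O(\lambda^n)$ are meant
up to powers of $\ln\lambda$, and $d=4-2\epsilon$. The symmetries imply
three properties of the vertices, including those generated by
integrating out massive states:
\begin{itemize}
\item[(i)] A purely pionic vertex is a Lorentz scalar with an even
number of legs. It contains at least two momenta or a factor $M^2$.
\item[(ii)] A vertex on the heavy line is $O(\lambda)$ when its momenta
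are $O(\lambda)$.
\item[(iii)] A $P$ at rest can emit a single pion only in a $P$-wave, by
turning into a $P^*$. At lowest order the amplitude is
$(g/2F)\,\tau^a\,\boldsymbol{\varepsilon}\cdot\bk$, with $g$ the
coupling at the given $m_Q$.
\end{itemize}

Non-analytic terms come from the pinch surfaces at $\lambda=0$, which
correspond to classical processes \cite{CN}. Before the current acts
there is only the heavy meson at rest, which can emit nothing but pions
of zero momentum. Afterwards all energetic particles leave one point,
and those with different velocities never meet again. Since massive
thresholds are excluded, they form one jet of parallel pions for each
external pion. A reduced graph thus consists of a hard vertex $H$
containing the current, the incoming heavy line, the jets, and soft
pions.

In terms of $(v\cdot k,\,n\cdot k,\,k_\perp)$, the momenta near these
surfaces scale as
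\begin{equation}
\text{soft: }(\lambda,\lambda,\lambda),\quad
\text{collinear: }(1,\lambda^2,\lambda),\quad
\text{hard-collinear: }(1,\lambda,\lambda^{1/2}).
\end{equation}
The last type arises when a soft momentum enters a jet. These are the
modes known from the partonic analysis of $B\to\pi$ \cite{SCET}. Modes
of lower virtuality give scaleless integrals, since the pion lines are
massive and there are no closed heavy loops.

We now count the order of an arbitrary amputated reduced graph with $L$
loops. Loops inside $H$ are not counted, and $H=O(1)$. The heavy line
has as many vertices as propagators, so by (ii) it is $O(1)$. Let there
be $I_1$ hard-collinear lines, each $O(\lambda^{-1})$, and $I_2$ soft or
collinear pion lines, each $O(\lambda^{-2})$. Let $V_2$ be the number of
pionic vertices whose legs are all soft or all collinear, and $V_1$ the
number of the remaining pionic vertices. By (i) these are $O(\lambda^2)$
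and $O(\lambda)$ respectively. Suppose that the subgraph formed by $H$,
the $V_1$ vertices and the $I_1$ lines has $L_1$ loops, and $N$
components besides the one containing $H$. Then
\begin{equation}
L=I_1+I_2-V_1-V_2 ,\qquad I_1-V_1=L_1-N ,
\end{equation}
and the integrand is of order
\begin{equation}
\lambda^{V_1-I_1+2(V_2-I_2)}=\lambda^{-2L+L_1-N}. \label{integrand}
\end{equation}

Each hard-collinear loop has measure $\lambda^2$, and each other loop
has measure $\lambda^4$. There are in addition $N$ constraints. Shrink
each of the $N$ components to a point. Only soft lines and collinear
lines of one jet meet there, so the soft values of $n\cdot k$ must add
up to $O(\lambda^2)$. This narrows one integration by a factor
$\lambda$. The constraints are independent if each such point is joined
by soft lines to $H$, to the heavy line or to the other jet. A soft
subgraph for which this fails is not a separate region, because nothing
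fixes its rapidity. Its terms are either scaleless or invariant under
boosts along the jet, and the latter are counted once, with the subgraph
taken to be collinear.

The measure is therefore $\lambda^{4L-2L_1+N}$. Together with
(\ref{integrand}), the region is of order
\begin{equation}
\lambda^{2(L-L_1)+L_1} \label{count}
\end{equation}
or smaller. If $L=L_1>0$, no soft momentum enters the hard-collinear
lines. Their only invariant is then $p_i^2$, in which they are expanded,
and the integral is scaleless. Corrections to the external legs obey
ordinary chiral counting, with $\lambda^2$ per loop. Through
$O(\lambda^2)$ we are thus left with the hard region and with the graphs
having one loop outside $H$, which is not hard-collinear.

The hard region is a Taylor series $h_X(M^2,\Delta)$. Its terms of order
$\lambda^0$ and $\lambda^1$ have no poles in $\epsilon$, because no
other region could cancel them. In an amputated one-loop graph, a pionic
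vertex with four or more legs would have to join external pions of
different jets, which is not allowed. Three kinds of one-loop graph
remain:
\begin{itemize}
\item[(a)] tadpoles, in which a pion line begins and ends at one vertex,
either $H$ or a vertex on an external leg;
\item[(b)] the $P^*\pi$ self-energy of the incoming meson;
\item[(c)] the exchange of a soft pion between the heavy line and $H$.
\end{itemize}
Each contains $H$ to all loop orders. In (c), by (iii), the integrand is
odd in $\bk$ unless $H$ is expanded to first order in $\bk$. This graph
is therefore $O(\lambda^3)$, as was also observed in the one-loop
calculation of \cite{FJP}.

The tadpoles are fixed by chiral symmetry. The method goes back to
current algebra \cite{LP}. We use it in the form of a derivative with
respect to the vacuum orientation, as in the geometric soft theorems
\cite{geo}. Set $M=0$, replace $\pi$ by $\phi+\pi$ with $\phi$ constant,
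and let $A_X(\phi)$ be the hard on-shell amplitude in this background,
LSZ factors included. A vertex with two additional legs of zero momentum
is a second derivative with respect to $\phi$. By parity the LSZ factors
have no term linear in $\phi$. The sum of all tadpoles is then
\begin{equation}
A_X^{(a)}=\frac{I}{2}\,
\frac{\partial^2A_X(\phi)}{\partial\phi^a\partial\phi^a}\bigg|_{\phi=0}
+O(\lambda^4),\qquad
I=\int\dk\doteq\frac{M^2\ell}{(4\pi)^2}. \label{tad}
\end{equation}
Here $\dk=d^{d-1}k/[(2\pi)^{d-1}2\omega]$, $\omega^2=\bk^2+M^2$ and
$\ell=\ln(M^2/\mu^2)$. The sign $\doteq$ denotes equality up to a
polynomial in $M^2$ and $\Delta$. The error in (\ref{tad}) is of fourth
order because terms linear in the loop momentum integrate to zero.

To evaluate the derivative we change variables according to
\begin{equation}
U(\phi+\pi)=u(\phi)\,U(\pi')\,u(\phi), \label{rot}
\end{equation}
with the compensating rotation of the other fields. This is a global
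chiral transformation. It brings the Lagrangian, including the term in
$\Delta$, to its form at $\phi=0$, and it multiplies the two doublets in
the current by $u(\phi)^{\pm1}$. It is local, has unit Jacobian and maps
$\pi=0$ to $\pi'=0$, so it preserves on-shell amplitudes \cite{CWZ}. Its
linear part is the identity on $P$ and a symmetric matrix
$a\delta^{ab}+b\phi^a\phi^b$ on the pions. The LSZ factors absorb this
matrix without rotating the external states.

The whole dependence of $A_X(\phi)$ on $\phi$ is therefore in
$u(\phi)^{\pm1}$. At $\phi=0$ we have
$\partial_a\partial_a u^{\pm1}=-3/(4F^2)$ for either sign, so
\begin{equation}
A_X^{(a)}=-\frac{3I}{8F^2}\,h_X(0,\Delta)+O(\lambda^4). \label{ward}
\end{equation}
This holds in $d$ dimensions and for every $X$.

The self-energy (b) does not depend on $X$ either. At its lowest order
it gives
\begin{equation}
\delta m=-\frac{3g^2K}{4(4\pi F)^2},\qquad
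\delta Z=\frac{3g^2}{4(4\pi F)^2}\frac{\partial K}{\partial\Delta},
\label{self}
\end{equation}
where
\begin{align}
K&=(4\pi)^2\int\dk\,\frac{\bk^2}{\omega+\Delta}
\doteq(2\Delta^3-3M^2\Delta)\,\ell+4(M^2-\Delta^2)R , \label{K}\\
R&=\sqrt{M^2-\Delta^2}\,\arccos(\Delta/M). \nonumber
\end{align}
Eq.~(\ref{K}) follows by using
$\bk^2=(\omega+\Delta)(\omega-\Delta)+\Delta^2-M^2$ twice and setting
$\omega=M\cosh\theta$. For $\Delta>M$ one has
$R=-\sqrt{\Delta^2-M^2}\,{\rm arccosh}(\Delta/M)$.

The poles of $I$ and $K$ are polynomials, and at second order they
multiply the finite quantity $h_X(0,0)$. They cancel against the hard
region without producing further logarithms. Adding the contributions,
we obtain to all loop orders
\begin{equation}
A_X=\bigl[1+\delta(M,\Delta)\bigr]
\bigl(a_0+a_1\Delta+a_2\Delta^2+a_3M^2\bigr)+O(\lambda^3), \label{main}
\end{equation}
with
\begin{equation}
\delta=-\frac{3}{8(4\pi F)^2}\Bigl\{M^2\ell
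+3g^2\bigl[(M^2-2\Delta^2)\,\ell+4\Delta R\bigr]\Bigr\}. \label{delta}
\end{equation}
The $a_i$ depend on $X$, $\Gamma$, the kinematics and $m_Q$, but not on
$M$ or $\Delta$. The function $\delta$ is common to all the amplitudes.
For the vacuum it is the known one-loop correction to $\Phi$
\cite{Goity,BG}. Hence $A_X/\Phi$ has no non-analytic term through
second order. At $\Delta=0$, (\ref{main}) is the formula conjectured in
\cite{BJ}. With $P^*$ removed, it gives the $K_{\ell3}$ logarithm of
\cite{FS}.

To see what (\ref{main}) implies for heavy quark scaling, we expand in
$\Delta=O(1/m_Q)$:
\begin{equation}
\delta(M,\Delta)-\delta(M,0)=-\frac{9g^2}{8(4\pi F)^2}
\Bigl[2\pi M\Delta-2(\ell+2)\Delta^2-\frac{\pi\Delta^3}{M}
+\frac{4\Delta^4}{3M^2}+\ldots\Bigr]. \label{tower}
\end{equation}
The $1/m_Q$ expansions of the other couplings do not involve $M$. A term
of order $\lambda^j$ can therefore contribute, at order $1/m_Q^n$,
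nothing more singular than $M^{j-n}$ times logarithms. Thus
(\ref{tower}) gives the leading non-analytic part of the $1/m_Q^n$
correction for every $n\ge1$. Its relative size is the same in $f_P$, in
$f_++f_-$, in $f_+-f_-$ and in the tensor form-factor, at every energy.
For $n\ge2$ it diverges as $M\to0$, and so it dominates the whole
coefficient of $1/m_Q^n$ in that limit.

\section{Beyond Second Order}

At third order, (\ref{count}) admits one new class of regions, with
$L=2$ and $L_1=1$. Shrinking the hard-collinear subgraph leaves a graph
of type (a) or (c). The subgraph depends on the soft momentum only
through $p_i\cdot k\simeq E_i\,n_i\cdot k$. Being of order $\lambda$ and
having one loop, it is homogeneous of degree $1-\epsilon$ in this
variable. In a tadpole it leads to
$\int d^dk\,(n\cdot k)^{1-\epsilon}/(k^2-M^2)$, which vanishes by boost
invariance. In the exchange graph the vector $v$ is present, and the
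integral survives.

In the exchange graph the subgraph has two external pion legs, so by (i)
it is a bubble. Two pions with momentum fractions $z$ and $1-z$ leave
$H$, absorb the soft pion, and merge into the external one. The bubble
is proportional to
\begin{equation}
\Gamma(\epsilon)\,(2E_i\,n_i\cdot k-i0)^{1-\epsilon}
\int_0^1dz\,[z(1-z)]^{-\epsilon}\,w(z)\,H(z). \label{bubble}
\end{equation}
The linear function $w$ comes from the $\pi\pi$ vertex, and $H(z)$ is
the leading hard amplitude for $P^*$ to produce the parallel pair. This
amplitude is free of poles for the same reason as $h_X(0,0)$. By the
soft pion theorem it stays bounded at $z=0,1$. Hence (\ref{bubble}) has
at most a simple pole.

We denote the exchange graph, with and without the bubble, by
$A_X^{(c)}$. Since (\ref{ward}) is accurate through third order, the
full amplitude is
\begin{equation}
A_X=\Bigl(1-\frac{3I}{8F^2}+\frac{\delta Z}{2}\Bigr)
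\Bigl(h_X+\delta m\,h_X'+A_X^{(c)}\Bigr)+O(\lambda^4). \label{master}
\end{equation}
Here $h_X'$ is the derivative of the hard amplitude with respect to the
residual energy of $P$, and $\delta Z$ now includes its third order
terms. The first factor cancels in $A_X/\Phi$.

In $A_X^{(c)}$, the heavy pole and the cut of (\ref{bubble}) both lie in
the upper half of the $k^0$ plane. Closing the contour below puts the
pion on shell. By rotational invariance, all the integrals then reduce
to
\begin{equation}
K_\eta=-(d-1)(4\pi)^2\int\dk\,
\frac{({\bf n}\cdot\bk)\,(\omega-{\bf n}\cdot\bk)^{1-\eta}\mu^\eta}
{\omega+\Delta},\qquad K_0=K . \label{Keta}
\end{equation}
The bubble gives $\eta=\epsilon$. The part of $H$ linear in $\bk$ gives
$\eta=0$, as does $\delta m$. Apart from a polynomial, the third order
term of $A_X/\Phi$ is therefore $b(\epsilon)K_\epsilon+c(\epsilon)K_0$,
where $b$ has at most a simple pole.

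Split (\ref{Keta}) at $\omega=\Lambda\gg\lambda$. The upper part is a
polynomial through third order, since the forward cone
$k_\perp\sim M$ first contributes at order $M^4/\Lambda$. The lower part
is analytic at $\epsilon=\eta=0$. As $A_X/\Phi$ is finite, the poles of
$b$ and $c$ must cancel. Their cancellation leaves
$\widetilde K=-\partial K_\eta/\partial\eta$ at $\eta=0$. Doing the
angular integral, with $\omega=M\cosh\theta$ and $k=M\sinh\theta$, we
find for $\Lambda\to\infty$
\begin{equation}
\widetilde K\doteq\int_M^\Lambda\frac{d\omega}{\omega+\Delta}
\Bigl[2k^3\ell-2\theta\,\omega(\omega^2-3k^2)+2\omega^2k
-\frac43k^3\Bigr]. \label{Kt}
\end{equation}
The result, to all loop orders, is
\begin{equation}
\frac{A_X}{\Phi}=r_X(M^2,\Delta)+\alpha_X\,K(M,\Delta)
+\beta_X\,\widetilde K(M,\Delta)+O(\lambda^4). \label{third}
\end{equation}
Here $r_X$ is a polynomial, and $K$ and $\widetilde K$ are taken with
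their divergent polynomials removed. The coefficients $\alpha_X$ and
$\beta_X$ are independent of $M$ and $\Delta$. The non-analytic part of
$m_P$ is itself proportional to $K$, so (\ref{third}) also holds for
$f_\pm/f_P$, and at fixed $q^2$ instead of fixed $E$. At $\Delta=0$,
\begin{equation}
K=2\pi M^3,\qquad \widetilde K=\pi M^3\Bigl(\ell-\frac23\Bigr).
\end{equation}
The term $M^3\ln M$ comes from $\pi\pi$ rescattering and cannot appear
before two loops.

Universality does fail at this order. To show it, we evaluate $\alpha_X$
at one loop with the lowest order static Lagrangian and $\Delta=0$. The
pion then couples through
$(g/2F)\tau^a\boldsymbol{\sigma}\cdot\bk$, where $\boldsymbol{\sigma}$
acts on the light spin. At tree level the spatial part of the vector
current is the $P^*$ pole, proportional to
$\tau^b\boldsymbol{\sigma}\cdot{\bf p}/E$. The mass shift replaces $E$
by $E-\delta m$, a relative change of $\delta m/E$.

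In the exchange graph, the only part of $H$ linear in $\bk$ is the one
in which the heavy line emits the hard pion and then absorbs the soft
one. Since $\tau^a\tau^b\tau^a=-\tau^b$ and
$\sigma^i\sigma^j\sigma^i=-\sigma^j$, its relative contribution is
$g^2K/[12(4\pi F)^2E]$. Neither $\Phi$ nor the time component of the
current receives such terms. The relative third order correction to
$(f_+-f_-)/f_P$ is thus
\begin{equation}
\Bigl(-\frac34+\frac1{12}\Bigr)\frac{g^2K}{(4\pi F)^2E}
=-\frac{g^2M^3}{12\pi F^2E}. \label{sharp}
\end{equation}
This term is implicit in the one-loop results of \cite{FG}. It shows
that the error in (\ref{main}) cannot be reduced.

\section{The Four-Pion Cut and the Large Energy Limit}

The arguments leading to (\ref{count}) and (\ref{ward}) also apply when
there is no heavy line. Suppose that under (\ref{rot}) an operator obeys
$\partial_a\partial_a{\cal O}=-c\,{\cal O}/F^2$. Its hard matrix
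elements then carry the factor
\begin{equation}
1-\frac{c}{2}\,\frac{I}{F^2}. \label{cas}
\end{equation}
One has $c=3/4$ for a doublet, $c=2$ for the isovector currents, $c=3$
for $\bar qq$ and $c=1$ for $\bar q\tau^a\gamma_5q$. The coefficients of
$I/F^2$ in the vector and scalar form-factors of the pion are therefore
$-1$ and $-3/2$. The second becomes $-5/2$ after division by
$F_S(0)\propto1+I/F^2$. These are the values found at two loops in
\cite{BJ}.

According to Ref.~\cite{Col}, the four-pion cut at three loops adds to
${\rm Im}\,F_S(s)$ a term $\kappa\,s^2I/[(4\pi F)^4F^2]$, with
$\kappa=(-0.53\pm0.05)\pi$. Four of the seven diagrams were computed
analytically there, and the other three by a numerical fit. We now prove
that $\kappa=0$, without using the expansion by regions.

In units $s=F=1$, the cut is
\begin{equation}
J(M)=\frac1{2\cdot4!}\int d\Phi_4\;F_4\,T_6 ,
\end{equation}
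summed over the isospin of the cut pions $1,\ldots,4$. Here $F_4$ is the
tree amplitude for the source to produce these pions, and $T_6$ is the
tree amplitude for them to scatter into the external pair $a,b$. We use
$U=\sqrt{1-\pi^2}+i\tau\cdot\pi$, so that the source is
$\pi^2/2+\pi^4/8+\ldots$. With $s_{ij}$ the squared sum of two incoming
momenta, the four-pion vertex is $\delta_{ij}\delta_{kl}(s_{ij}-M^2)$
plus two permutations. At $M=0$, the six-pion vertex is
$\delta_{ij}\delta_{kl}\delta_{mn}(s_{ij}+s_{kl}+s_{mn})$ summed over
the fifteen pairings.

Both $F_4$ and $T_6$ consist of a polynomial and of terms ${\cal N}/D$,
with ${\cal N}$ a product of vertices. Up to permutations, $D$ is either
$s_{123}-M^2$ or $M^2-t$, where $s_{123}=(k_1+k_2+k_3)^2$ and
$t=(p_a-k_1-k_2)^2$. Every such term is bounded uniformly in $M$. In the
first case this is because $0<s_{12}-M^2\le D$. In the second,
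$2p_a\cdot(k_1+k_2)=s_{12}+D$ implies
$|{\cal N}|\le C(s_{12}+D)(s_{34}+D)$, where $C$ denotes a constant.
Two-body kinematics then gives
\begin{equation}
D\ge-t\ge(s_{12}-M^2)(s_{34}-M^2)\ge\frac9{16}\,s_{12}s_{34}.
\end{equation}
A bounded ratio of polynomials changes by at most $C\rho/D$ between two
physical configurations whose momenta and $M^2$ differ by $O(\rho)$,
with $D$ evaluated at either one.

We map massless momenta $q_i$, of energies $e_i$, to massive ones by
$\bk_i=\xi{\bf q}_i$, with $\xi$ fixed by $\sum_i\omega_i=1$. The
Jacobian is \cite{KSE}
\begin{equation}
W=\xi^5\,\Bigl(\prod_i\frac{|\bk_i|}{\omega_i}\Bigr)
\Bigl(\sum_i\frac{\bk_i^2}{\omega_i}\Bigr)^{-1}.
\end{equation}
For small $M$ we have $k_i-q_i=O(M^2\sum_je_j^{-1})$, $W\le C$ and
$|W-1|\le CM^2\sum_je_j^{-2}$. The massless $T_6$ vanishes at $e_i=0$,
which is the Adler zero \cite{Adler}. The bound on ratios then gives
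$|T_6|\le Ce_i\sum_DD^{-1}$ for each $i$. Combining the change of the
integrand with the change of the measure, we obtain
\begin{equation}
|J(M)-J(0)|\le CM^2\sum_{i,D}\int\frac{d\Phi_4}{e_i\,D}\bigg|_{M=0}.
\label{bound}
\end{equation}

These integrals converge. The average of $1/e_1$ over the decay angles
of the pair $(12)$ is at most $2/\sqrt{s_{12}}$. For $D=s_{123}$, the
remaining measure is at most $Ce_4\,ds_{12}\,ds_{123}$, with
$s_{12}\le s_{123}$. For $D=-t$ it is at most
$C\,ds_{12}\,ds_{34}\,dt$, with $s_{12}s_{34}\le-t\le1$. Hence
$J(M)-J(0)=O(M^2)$ with no logarithm, and
\begin{equation}
\kappa=0 .
\end{equation}

The comparison with \cite{Col} can be made diagram by diagram. A single
diagram has no Adler zero, and the factors $|\bk_i|/\omega_i$ in $W$
leave the logarithm $(I/12)\int d\Phi_3\,F_4T_6$, evaluated at $k_4=0$.
Since $\int d\Phi_3=1/(256\pi^3)$, the diagram contributes
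$(\pi/12)\langle F_4T_6\rangle$ to $\kappa$, where the average is over
massless three-body phase space.

At $k_4=0$, the contact and pole parts of $F_4$ are
$\delta_{12}\delta_{34}$ and $-(1+s_{12})\delta_{12}\delta_{34}$, each
plus two permutations. Contracting the contact, $s$-channel and
$t$-channel parts of $T_6$ with $\delta_{12}\delta_{34}$ gives
$\delta_{ab}$ times
\begin{equation}
10+10s_{12},\qquad -14-8s_{12},\qquad 4-2s_{12}.
\end{equation}
Using $\langle s_{12}\rangle=1/3$ and $\langle s_{12}^2\rangle=1/6$, the
contributions to $\kappa$ in units of $\pi/12$ are
\begin{center}
\begin{tabular}{l|ccc}
 & $T_6$ contact & $T_6$ $s$-channel & $T_6$ $t$-channel\\ \hline
$F_4$ contact & $40$ & $-50$ & $10$\\
$F_4$ pole & $-55$ & $27+41$ & $-13$
\end{tabular}
\end{center}
The entry $27$ is the diagram with the same propagator on both sides of
the cut. The four numbers $40,-55,-50,27$ reproduce the analytic
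coefficients $(-\frac{10}3,\frac{55}{12},\frac{25}6,-\frac94)\pi$ of
\cite{Col}, up to a common sign. The other three add up to $38$ and
cancel them. In the sign convention of \cite{Col}, these three total
$-19\pi/6\simeq-3.17\pi$, whereas the fitted value corresponds to
$-3.70\pi$. The discrepancy thus lies in the fitted part.

Eq.~(\ref{cas}) also accounts for the results of \cite{FJP}. In the
large energy limit used there, the current becomes a product of a soft
doublet and a collinear bilinear, with a separate chiral symmetry and a
separate pion field for each. The component of the bilinear that creates
the pion has $c=2$ or $c=1$, according to the chirality of the
spectator. Rotating the two factors independently gives
\begin{equation}
\frac12\Bigl(\frac34+2\Bigr)=\frac{11}8,\qquad
\frac12\Bigl(\frac34+1\Bigr)=\frac78 ,
\end{equation}
which are the $g$-independent coefficients found in \cite{FJP}.

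At finite $E$ there is only one pion field, and (\ref{rot}) rotates both
factors. The cross term in the second derivative, which represents a
pion exchanged between them, brings both coefficients back to $3/8$. The
same cross term separates the coefficient $-2$ of the asymptotic pion
form-factor \cite{CS,Col} from the value $-1$ above. The two sets of
results refer to opposite orders of the limits $E\to\infty$ and $M\to0$.
At any finite $E$ and $m_Q$, the logarithm in the chiral limit is the
one in (\ref{delta}).

\section{Conclusions}

The connection between the semileptonic form-factors and the decay
constant, found in \cite{B} at order $1/m_Q$ and at the soft point,
extends to all orders in $1/m_Q$ and to every fixed recoil for the
leading non-analytic terms. These terms cancel in $f_\pm/f_P$,
separately for $B$ and for $D$, although $\Delta/M$ is very different in
the two cases. A chiral extrapolation of this ratio is polynomial
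through second order, and its third order form is (\ref{third}).

The same holds for two pions. At fixed non-zero $\pi\pi$ mass, both
pions remain energetic at all decay angles. The result therefore applies
to each partial wave, including the $P$-wave through which $P\to\rho$ is
observed. It does not apply to a $\rho$ treated as a stable particle,
which would have its own pion cloud.

There are two limitations. First, the argument does not relate the
analytic terms, including the dependence of $a_0$ on $m_Q$, to those of
$f_P$. At order $1/m_Q$ they involve the independent functions of
\cite{BLNN}. Second, the expansion is not uniform in the energy. It
requires $\lambda\ll E$, as (\ref{sharp}) shows, and it treats the
invariants $p\cdot k\sim E\lambda$ as small on the hadronic scale. We
therefore make no claim about its numerical accuracy at the largest
recoil in $B$ decay, where the limit of \cite{FJP} may also be relevant.

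\end{document}
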